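\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PSh}{\mathrm{PSh}}
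\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\Tens}{\mathsf{Tens}}
\newcommand{\Rex}{\mathsf{Rex}}
\newcommand{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Abelian envelopes as categories of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Coulembier's existence theorem for monoidal abelian envelopes, including the description of the ind-completion. A splitting of a morphism yields a formula for its image, both as a kernel and as a cokernel, and these images form the envelope. The proof needs no Grothendieck topologies, sheafification or Day convolution. We also show that the two hypotheses under which the theorem was originally proved are equivalent.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a field and let $\bD$ be a `pseudo-tensor category' over $k$, that is, an essentially small, additive, idempotent complete, $k$-linear rigid symmetric monoidal category with $\mathrm{End}(\unit)=k$. The abelian ones are the `tensor categories' of \cite{De}. An `abelian envelope' of $\bD$, in the sense of \cite{EHS}, is a universal tensor category receiving a faithful tensor functor from $\bD$.

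An object $X\in\bD$ is `strongly faithful' if the evaluation $\ev_X$ is the cokernel of the first morphism in the sequence
$$\gamma_X:\quad X^\vee\otimes X\otimes X^\vee\otimes X\xrightarrow{\ \ev_X\otimes\id-\id\otimes\ev_X\ }X^\vee\otimes X\xrightarrow{\ \ev_X\ }\unit\to0.$$
Let $\Sh\bD$ be the category of $k$-linear functors $\bD^{\op}\to\Vecc$ which take $C\otimes\gamma_X$ to an exact sequence, for all $C\in\bD$ and all strongly faithful $X$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Co1}.

\begin{thmA}[Coulembier]\label{ThmA}
Suppose that each morphism in $\bD$ becomes split after tensoring with some strongly faithful object. Then $\bD$ has an abelian envelope $\bT$, and there is a tensor equivalence $\Ind\bT\simeq\Sh\bD$ compatible with the embeddings of $\bD$.
\end{thmA}

The proof in \cite{Co1} first builds the large category $\Sh\bD$ and then finds $\bT$ inside it. It constructs a linear Grothendieck topology, so that $\Sh\bD$ is abelian by \cite{BQ}. It obtains the tensor product from Day's reflection theorem \cite{Da}. It then quotes a criterion for a monoidal Grothendieck category to be the ind-completion of a tensor category, and derives the universal property from \cite{Sc}. The more general criterion of Coulembier, Etingof, Ostrik and Pauwels \cite{CEOP} likewise rests on the monoidal sheaf theory of \cite{Co2}. More concrete constructions are due to Benson, Etingof and Ostrik \cite{BEO} and to Flake, Laugwitz and Posur \cite{FLP}. Those concern envelopes with enough projective objects, so they do not give Theorem~\ref{ThmA}.

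We construct $\bT$ directly, from one calculation. Take $f:A\to B$ in $\bD$, set $U=X^\vee\otimes X$ and $u=\ev_X$, and view a splitting of $X\otimes f$ as a morphism $s:U\otimes B\to A$. We show that in $\Sh\bD$
\begin{equation}\label{idea}
\coker\big(U\otimes A\xrightarrow{\ u\otimes A-s\circ(U\otimes f)\ }A\big)\;\simeq\;\ker\big(B\xrightarrow{\ (u\otimes B-f\circ s)^\sharp\ }U^\vee\otimes B\big),
\end{equation}
where $\sharp$ denotes adjunction. Kernels of sheaves are computed objectwise, so this produces the image of $f$ without sheafification. That these images form an abelian category $\bT$ follows formally. The Yoneda lemma then describes the right exact functors out of $\bT$. This one description supplies the tensor product of $\bT$, the universal property and the equivalence $\Ind\bT\simeq\Sh\bD$. Besides basic category theory, the proof of Theorem~\ref{ThmA} quotes only the simplicity of the unit in a tensor category and the standard description of the ind-completion.

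\subsection*{Other forms of the theorem}
In \cite[Theorem~4.1.1]{Co1} the conclusion of Theorem~\ref{ThmA} is also proved when the splitting objects are allowed to be faithfully flat objects of $\Sh\bD$. We obtain this version too, by showing in Theorem~\ref{ThmSheaf} that its hypothesis implies that of Theorem~\ref{ThmA}. We have not seen this implication in the literature. Moreover, our argument never uses that $u$ is an evaluation. It therefore also yields the existence statement in \cite[Theorem~A]{CEOP}, see Corollary~\ref{CorCEOP}.

\subsection*{Sources of the ideas}
The sheaf condition, the use of splittings to prove flatness, and the final step in the proof of the universal property come from \cite{Co1}. The use of general morphisms $U\to\unit$ comes from \cite{Co2,CEOP}, and a dual form of equation \eqref{split} below appears in \cite[\S2.4]{CEOP}. Building an abelian category out of images goes back to Freyd's work on triangulated categories \cite{Fr}. Proposition~\ref{PropExt} is a finite version of a familiar universal property, compare \cite[Chapter~6]{Ke} and \cite{Sc}. The passage from flatness to rigidity is known, see for instance \cite{BHP}, and Lemma~\ref{LemLift} is a standard argument from localisation theory \cite{Ga}. We prove each of these in the form we need. Our contribution is the isomorphism \eqref{idea} and the observation that it makes the general sheaf theory unnecessary.

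\subsection*{Structure of the paper}
Section~\ref{SecPrel} fixes conventions. Section~\ref{SecCov} restates the hypothesis in terms of morphisms to the unit. In Section~\ref{SecIm} we construct $\bT$ and show that it is a tensor category. In Section~\ref{SecMain} we deduce Theorem~\ref{ThmA} and its two variants.

\section{Preliminaries}\label{SecPrel}
All categories and functors are $k$-linear, and $\Vecc$ is the category of all $k$-vector spaces.

\subsection{Conventions}
\subsubsection{} A sequence $X_2\to X_1\to X_0\to0$ in an additive category is {\bf exact} if its second morphism is a cokernel of the first. A functor is {\bf right exact} if it preserves such sequences. A morphism $f$ is {\bf split} if $f\circ g\circ f=f$ for some $g$.

\subsubsection{} A {\bf tensor functor} is a symmetric (strong) monoidal functor. We omit associators and unitors. Juxtaposition always denotes the tensor product, so $Xf=\id_X\otimes f$, and composition is always written with $\circ$. A dual of $X$ consists of an object $X^\vee$ and morphisms $\ev_X:X^\vee X\to\unit$ and $\co_X:\unit\to XX^\vee$ with
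$$X\ev_X\circ\co_XX=\id_X\qquad\text{and}\qquad\ev_XX^\vee\circ X^\vee\co_X=\id_{X^\vee}.$$
In that case $X^\vee\otimes-$ is left and right adjoint to $X\otimes-$. The transpose $f^\vee$ of a morphism $f:A\to B$ between objects with duals satisfies
\begin{equation}\label{transp}
\ev_B\circ B^\vee f=\ev_A\circ f^\vee A\qquad\text{and}\qquad Bf^\vee\circ\co_B=fA^\vee\circ\co_A.
\end{equation}

\subsection{Tensor categories}
\subsubsection{}\label{Facts} We use two standard facts about a tensor category $\bT$. Firstly, $\unit$ is simple, see \cite[Proposition~1.17]{DM}. Secondly, $\Ind\bT$ is the category of left exact functors $\bT^{\op}\to\Vecc$, and the tensor product of $\bT$ extends along filtered colimits to one on $\Ind\bT$ which is cocontinuous in each variable, see \cite[\S7]{De}.

\begin{definition}
A faithful tensor functor from a pseudo-tensor category $\bD$ to a tensor category $\bT$ is an {\bf abelian envelope} if, for every tensor category $\bT_1$ over $k$, restriction is an equivalence
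$$\Tens^{ex}(\bT,\bT_1)\xrightarrow{\sim}\Tens^{faith}(\bD,\bT_1)$$
from the category of exact tensor functors to that of faithful tensor functors.
\end{definition}

The next lemma is part of \cite[Corollaire~2.10]{De}.
\begin{lemma}\label{LemRex}
A right exact tensor functor $E$ between tensor categories is exact and faithful.
\end{lemma}
\begin{proof}
Duality exchanges kernels with cokernels and commutes with $E$, so $E$ is exact. If $M\neq0$, then $\ev_M$ is non-zero, hence an epimorphism. So $E(\ev_M)$ is an epimorphism onto $\unit$, which forces $E(M)\ne0$. An exact functor with this property is faithful.
\end{proof}

\section{Covers and splitting}\label{SecCov}
From now on $\bD$ is a pseudo-tensor category over $k$.

\subsection{Covers}
\subsubsection{} Consider a morphism $u:U\to\unit$ in a $k$-linear monoidal category. We put
$$u_C:=u\otimes C:UC\to C\qquad\text{and}\qquad\delta_u:=uU-Uu:UU\to U.$$
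For every $x:C\to C'$ we have
\begin{equation}\label{nat}
x\circ u_C\;=\;u\otimes x\;=\;u_{C'}\circ Ux.
\end{equation}
In particular $u\circ\delta_u=0$. Since $\delta_uC=u_{UC}-Uu_C$, it also follows that for $y:E\to UC$,
\begin{equation}\label{htp}
u_C\circ y=0\qquad\Longrightarrow\qquad y\circ u_E=\delta_uC\circ Uy.
\end{equation}

\begin{definition}
A morphism $u:U\to\unit$ in $\bD$ is a {\bf cover} if it is a cokernel of $\delta_u$.
\end{definition}

This is condition (Ex) of \cite[\S2.3]{CEOP}. An object $X$ is strongly faithful precisely when $\ev_X$ is a cover. A cover $u$ is non-zero, being an epimorphism onto $\unit\ne0$. As $-\otimes C$ is a left adjoint, the sequence
$$\gamma_uC:\quad UUC\xrightarrow{\ \delta_uC\ }UC\xrightarrow{\ u_C\ }C\to0$$
is exact in $\bD$ for every cover $u$ and every $C\in\bD$.

\begin{lemma}[{\cite[Proposition~2.3.2]{CEOP}}]\label{LemTC}
In a tensor category, every non-zero morphism $u:U\to\unit$ is a cover.
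\end{lemma}
\begin{proof}
Since $\unit$ is simple, $u$ is an epimorphism, so it is the cokernel of its kernel $y:E\to U$. Also $u_E$ is an epimorphism, so by \eqref{htp} any morphism which vanishes on $\delta_u$ vanishes on $y$.
\end{proof}

\subsection{Splitting along a morphism}
\begin{definition}
A morphism $u:U\to\unit$ {\bf splits} $f:A\to B$ in $\bD$ if there is $s:UB\to A$ with
\begin{equation}\label{split}
f\circ s\circ Uf\;=\;u\otimes f.
\end{equation}
\end{definition}

\begin{lemma}\label{LemAdj}
Let $w:P\to Q$ be a morphism in $\bD$. Then $\ev_Q\circ Q^\vee w:Q^\vee P\to\unit$ splits $f:A\to B$ if and only if $Qf\circ g\circ Pf=w\otimes f$ for some $g:PB\to QA$. In particular, $\ev_X$ splits $f$ if and only if $X\otimes f$ is split.
\end{lemma}
\begin{proof}
The bijection $\bD(PC,QC')\to\bD(Q^\vee PC,C')$, $g\mapsto\ev_QC'\circ Q^\vee g$, is natural in $C$ and $C'$, and sends $w\otimes f$ to $(\ev_Q\circ Q^\vee w)\otimes f$.
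\end{proof}

\section{The category of images}\label{SecIm}
In this section we fix a class $\cU$ of covers and {\em assume that every morphism in $\bD$ is split by some member of $\cU$.} No closure properties of $\cU$ are needed.

\subsection{The image of a morphism}
\subsubsection{}\label{DefSh} We regard $\bD$ as a full subcategory of the category $\PSh\bD$ of functors $\bD^{\op}\to\Vecc$, so that elements of $F(C)$ are morphisms $C\to F$. We call $F$ a {\bf sheaf} if
$$0\to F(C)\xrightarrow{-\circ u_C}F(UC)\xrightarrow{-\circ\delta_uC}F(UUC)$$
is exact for all $u\in\cU$ and $C\in\bD$. The sheaves form a full additive subcategory $\Sh_{\cU}\bD$, which contains $\bD$ and is closed under objectwise kernels. By definition each $\gamma_uC$ is exact in $\Sh_{\cU}\bD$.

\begin{prop}\label{PropIm}
Every $f:A\to B$ in $\bD$ factors as $A\xrightarrow{p}M\xrightarrow{i}B$, where $p$ is the cokernel in $\Sh_{\cU}\bD$ of a morphism in $\bD$, and $i$ is the kernel in $\Sh_{\cU}\bD$ of a morphism in $\bD$.
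\end{prop}
\begin{proof}
Choose $u\in\cU$ and $s$ as in \eqref{split}. Put $a:=u_A-s\circ Uf:UA\to A$, and let $b:B\to U^\vee B$ be adjoint to $u_B-f\circ s:UB\to B$. Let $i:M\to B$ be the kernel of $b$. By \eqref{nat},
$$M(C)=\{x:C\to B\mid x\circ u_C=f\circ s\circ Ux\}.$$
Equation \eqref{split} says that $f\in M(A)$, so $f=i\circ p$ for some $p$. It also says that $f\circ a=0$, so $p\circ a=0$. We show that $p$ is a cokernel of $a$.

Let $\xi:A\to F$ be a morphism to a sheaf with $\xi\circ a=0$, that is, $\xi\circ u_A=\xi\circ s\circ Uf$. If $y:E\to A$ in $\bD$ satisfies $f\circ y=0$, then
$$\xi\circ y\circ u_E=\xi\circ u_A\circ Uy=\xi\circ s\circ U(f\circ y)=0,$$
and hence $\xi\circ y=0$. For $x\in M(C)$ this applies to $y=s\circ Ux\circ\delta_uC$, because then $f\circ y=x\circ u_C\circ\delta_uC=0$. As $F$ is a sheaf, there is thus a unique $\eta(x)\in F(C)$ with
\begin{equation}\label{eta}
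\eta(x)\circ u_C=\xi\circ s\circ Ux.
\end{equation}
By this uniqueness and \eqref{nat}, the map $\eta$ is linear, $\eta(x\circ c)=\eta(x)\circ c$ for all $c:C'\to C$, and $\eta(f)=\xi$. So $\eta:M\to F$ is a morphism with $\eta\circ p=\xi$. Conversely, any such morphism satisfies \eqref{eta}, as we see by applying it to the equality $x\circ u_C=f\circ(s\circ Ux)$ in $M(UC)$. Hence $\eta$ is unique.
\end{proof}

\subsection{An abelian category}
\begin{definition}\label{DefT}
Let $\bT$ be the full subcategory of $\Sh_{\cU}\bD$ of those $M$ for which there exist an epimorphism $A\to M$ and a monomorphism $M\to B$ in $\Sh_{\cU}\bD$, with $A,B\in\bD$.
\end{definition}
Clearly $\bT$ contains $\bD$ and is closed under finite direct sums.

\begin{prop}\label{PropAb}
\begin{enumerate}
\item The category $\bT$ is abelian, and its inclusion in $\Sh_{\cU}\bD$ preserves kernels and cokernels.
\item Every epimorphism $A\to M$ in $\bT$ with $A\in\bD$ is the cokernel of a morphism in $\bD$. In particular, $\bT$ is essentially small.
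\end{enumerate}
\end{prop}
\begin{proof}
Kernels, cokernels, monomorphisms and epimorphisms are meant in $\Sh_{\cU}\bD$. Take $\alpha:M\to M'$ in $\bT$, an epimorphism $p:A\to M$ and a monomorphism $i:M'\to B$, with $A,B\in\bD$. Proposition~\ref{PropIm} gives $i\circ\alpha\circ p=j\circ q$, where $q:A\to J$ is the cokernel of some $a$ in $\bD$ and $j:J\to B$ is the kernel of some $b$ in $\bD$. Note that $J\in\bT$. Cancelling $p$ and $i$ respectively, we find $b\circ i\circ\alpha=0$ and $\alpha\circ p\circ a=0$. Hence there are $e:M\to J$ and $m:J\to M'$ with $j\circ e=i\circ\alpha$ and $m\circ q=\alpha\circ p$. Cancelling again gives
$$e\circ p=q,\qquad i\circ m=j,\qquad\alpha=m\circ e.$$
As $p$ is an epimorphism, the first equality shows that $e$ is a cokernel of $p\circ a$. Dually, $m$ is a kernel of $b\circ i$. So every morphism in $\bT$ factors, through an object of $\bT$, as a cokernel followed by a kernel.

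Factor $p\circ a=m_1\circ e_1$ in this way. Then $e$ is a cokernel of $m_1$. Being a kernel, $m_1$ is a kernel of its cokernel $e$, hence of $\alpha$. Thus $\alpha$ has a kernel, which lies in $\bT$, and $e=\coker(\ker\alpha)$. Dually, $\alpha$ has a cokernel, which lies in $\bT$, and $m=\ker(\coker\alpha)$. This proves (i).

For (ii), take $\alpha=\id_M$. Then the monomorphism $m$ has a right inverse, so it is an isomorphism, and $p=m\circ q$ is a cokernel of $a$.
\end{proof}

\subsection{Extension of functors}
\subsubsection{} Let $\bA$ be an additive category with cokernels. We write $\Rex_n(\bT,\bA)$ for the category of multilinear functors $\bT^n\to\bA$ which are right exact in each variable. We write $\Fun^{\cU}_n(\bD,\bA)$ for the category of multilinear functors $\bD^n\to\bA$ which, in each variable, send all $\gamma_uC$ with $u\in\cU$ to exact sequences. Both have cokernels, computed objectwise, because cokernels commute with cokernels.

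\begin{prop}\label{PropExt}
Restriction $\Rex_n(\bT,\bA)\to\Fun_n^{\cU}(\bD,\bA)$ is an equivalence for all $n\ge1$.
\end{prop}
\begin{proof}
We have $\Rex_n(\bT,\bA)=\Rex_1(\bT,\Rex_{n-1}(\bT,\bA))$, and likewise for $\Fun^{\cU}_n$. By induction we may thus assume $n=1$.

Take $G\in\Fun_1^{\cU}(\bD,\bA)$. Then $R(Z):=\bA(G(-),Z)$ is a sheaf for every $Z\in\bA$. Write $M\in\bT$ as the cokernel of a morphism $a$ in $\bD$ and set $\overline G(M):=\coker G(a)$. We get an isomorphism
$$\bA(\overline G(M),Z)\;\simeq\;\Hom(M,R(Z)),$$
natural in $Z$. By the Yoneda lemma, $\overline G$ is a functor in a unique way making this natural in $M$, and $\overline G|_{\bD}\simeq G$. It is right exact, since cokernels in $\bT$ are cokernels in $\Sh_{\cU}\bD$. So restriction is essentially surjective.

Now take $E,E'\in\Rex_1(\bT,\bA)$ and $\theta:E|_{\bD}\to E'|_{\bD}$. For $M\in\bT$ choose an epimorphism $p:A\to M$ with $A\in\bD$. By Proposition~\ref{PropAb}(ii) there is a unique $\theta_M$ with $\theta_M\circ E(p)=E'(p)\circ\theta_A$. So $\theta$ has at most one extension. Given $x:C\to M$ with $C\in\bD$, we can use the epimorphism $(p,x):A\oplus C\to M$ in place of $p$. The result still satisfies the equation defining $\theta_M$, so it equals $\theta_M$. Therefore
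$$\theta_M\circ E(x)=E'(x)\circ\theta_C\qquad\text{for all }x:C\to M\text{ with }C\in\bD.$$
In particular the $\theta_M$ extend $\theta$. For $\alpha:M\to M'$, both $\theta_{M'}\circ E(\alpha)$ and $E'(\alpha)\circ\theta_M$ give $E'(\alpha\circ p)\circ\theta_A$ when composed with the epimorphism $E(p)$. So the extension is natural.
\end{proof}

\begin{corollary}\label{CorMon}
\begin{enumerate}
\item The category $\bT$ has a symmetric monoidal structure, right exact in each variable, for which $\bD\to\bT$ is a tensor functor.
\item Suppose that $\bA$ is symmetric monoidal, with tensor product right exact in each variable. Then restriction is an equivalence
$$\Tens^{rex}(\bT,\bA)\xrightarrow{\sim}\Tens^{\cU}(\bD,\bA)$$
between the categories of tensor functors whose underlying functors lie in $\Rex_1(\bT,\bA)$ and $\Fun_1^{\cU}(\bD,\bA)$ respectively.
\end{enumerate}
\end{corollary}
\begin{proof}
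The functor $\otimes:\bD^2\to\bD\subset\bT$ lies in $\Fun_2^{\cU}(\bD,\bT)$, since $C'\otimes\gamma_uC\simeq\gamma_uC\otimes C'=\gamma_u(CC')$. So it extends to $\otimes\in\Rex_2(\bT,\bT)$. All $n$-fold tensor products then lie in $\Rex_n(\bT,\bT)$. As restriction is fully faithful, the unitors, braiding and associator of $\bD$ extend uniquely to natural isomorphisms on $\bT$. The coherence axioms are equalities of morphisms in $\Rex_n(\bT,\bT)$ with $n\le4$, so they hold because they hold on $\bD$. This proves (i).

For $E\in\Rex_1(\bT,\bA)$, both $E(-)\otimes E(-)$ and $E(-\otimes-)$ lie in $\Rex_2(\bT,\bA)$. So, in the same way, a tensor structure on $E|_{\bD}$ extends uniquely to $E$, and a natural transformation between right exact tensor functors is monoidal as soon as its restriction is. This proves (ii).
\end{proof}

\subsection{Rigidity}
\begin{prop}\label{PropRig}
The category $\bT$ is a tensor category over $k$.
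\end{prop}
\begin{proof}
As $\bD$ is full in $\bT$, we have $\mathrm{End}(\unit)=k$. It remains to find a dual for each $M\in\bT$. Choose an epimorphism $p:A\to M$ and a monomorphism $i:M\to B$ with $A,B\in\bD$.

We first show that $M\otimes-$ is exact. Take $u\in\cU$ and $s$ as in \eqref{split} for $f=i\circ p$, and put $t:=s\circ Ui:UM\to A$. Then \eqref{split} reads $i\circ p\circ t\circ Up=i\circ u_M\circ Up$, so $p\circ t=u_M$. Let $\iota:P\to Q$ be a monomorphism in $\bT$ and let $\kappa:K\to MP$ be the kernel of $M\iota$. Then
$$A\iota\circ tP\circ U\kappa=tQ\circ U(M\iota\circ\kappa)=0.$$
Since $A$ has a dual, $A\iota$ is a monomorphism, so $tP\circ U\kappa=0$. Consequently
$$\kappa\circ u_K=u_{MP}\circ U\kappa=pP\circ tP\circ U\kappa=0.$$
By right exactness $u_K$ is an epimorphism, so $\kappa=0$. Thus $M\otimes-$ is exact.

Now write $p$ as the cokernel of a morphism $a$ in $\bD$, and let $j:N\to A^\vee$ be the kernel of $a^\vee$. Then $Np$ is the cokernel of $Na$, and $Mj$ is the kernel of $Ma^\vee$. By \eqref{transp}, there are therefore morphisms $\varepsilon:NM\to\unit$ and $c:\unit\to MN$ with
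$$\varepsilon\circ Np=\ev_A\circ jA\qquad\text{and}\qquad Mj\circ c=pA^\vee\circ\co_A.$$
From these two equations we obtain
\begin{align*}
(M\varepsilon\circ cM)\circ p&=M\ev_A\circ MjA\circ cA=p\circ A\ev_A\circ\co_AA=p,\\
j\circ(\varepsilon N\circ Nc)&=\varepsilon A^\vee\circ NpA^\vee\circ N\co_A=\ev_AA^\vee\circ A^\vee\co_A\circ j=j.
\end{align*}
Cancelling $p$ and $j$ shows that $(N,\varepsilon,c)$ is a dual of $M$.
\end{proof}

\section{Main theorem and applications}\label{SecMain}

\subsection{Main results}
We call a $k$-linear symmetric monoidal structure on $\Sh_{\cU}\bD$ {\bf admissible} if it is cocontinuous in each variable and comes with a tensor structure on the embedding $\bD\to\Sh_{\cU}\bD$. The structure on $\Sh\bD$ meant in Theorem~\ref{ThmA}, the sheafified Day convolution, is admissible by construction. We treat all admissible structures at once, so we never need that construction.

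\begin{theorem}\label{Thm}
Let $\cU$ be a class of covers such that every morphism in $\bD$ is split by a member of $\cU$, and let $\bT$ be as in Definition~\ref{DefT}.
\begin{enumerate}
\item The full embedding $\bD\to\bT$ is an abelian envelope.
\item Restriction of functors is an equivalence $\rho:\Ind\bT\to\Sh_{\cU}\bD$. In particular $\Sh_{\cU}\bD$ has an admissible structure.
\item For every admissible structure, $\rho$ is a tensor equivalence, and $\rho|_{\bD}$ is isomorphic to the embedding $\bD\to\Sh_{\cU}\bD$ as a tensor functor.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{PropRig}, $\bT$ is a tensor category. For a tensor category $\bT_1$, Lemma~\ref{LemRex} and Corollary~\ref{CorMon}(ii) give
$$\Tens^{ex}(\bT,\bT_1)=\Tens^{rex}(\bT,\bT_1)\xrightarrow{\sim}\Tens^{\cU}(\bD,\bT_1).$$
The functors on the left are faithful, hence so are those on the right. Conversely, let $H:\bD\to\bT_1$ be a faithful tensor functor. For $u\in\cU$, the morphism $H(u)$ is non-zero, so it is a cover by Lemma~\ref{LemTC}. Thus $H(\gamma_uC)\simeq\gamma_{H(u)}H(C)$ is exact. Therefore $\Tens^{\cU}(\bD,\bT_1)=\Tens^{faith}(\bD,\bT_1)$, which proves (i).

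By \ref{Facts}, part (ii) is Proposition~\ref{PropExt} for $n=1$ and $\bA=\Vecc^{\op}$, after passing to opposite categories.

For (iii), note that $\Sh_{\cU}\bD$ is cocomplete by (ii), and that $\rho|_{\bT}$ is a right exact extension of the embedding of $\bD$. By Corollary~\ref{CorMon}(ii) with $\bA=\Sh_{\cU}\bD$, the tensor structure of this embedding extends to $\rho|_{\bT}$. Since $\rho$ and both tensor products commute with filtered colimits, it extends further to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $\cU$ consist of the covers $\ev_X$ with $X$ strongly faithful. Then $\Sh_{\cU}\bD=\Sh\bD$, and Theorem~\ref{Thm} applies by Lemma~\ref{LemAdj}.
\end{proof}

\subsection{Splitting by sheaves}
Here we make no splitting assumption on $\bD$, and we fix an admissible structure on $\Sh\bD$. Condition (i) of \cite[Theorem~4.1.1]{Co1} asks that for every $f$ in $\bD$ there be $M\in\Sh\bD$ such that $M\otimes-$ is faithful and exact and $M\otimes f$ is split. It is observed there that the hypothesis of Theorem~\ref{ThmA} implies this condition. The following converse shows that the conclusions of Theorem~\ref{ThmA} hold under this condition as well.

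\begin{theorem}\label{ThmSheaf}
Let $f$ be a morphism in $\bD$. If $M\otimes f$ is split for some $M\in\Sh\bD$ with $M\otimes-$ faithful on $\Sh\bD$, then $X\otimes f$ is split for some strongly faithful $X\in\bD$.
\end{theorem}

We need two lemmas. Let $\cU$ be the class of morphisms to $\unit$ which, up to an isomorphism of the source, equal $\ev_X$ for a strongly faithful $X$. The sheaves for $\cU$, as in \ref{DefSh}, form $\Sh\bD$.

\begin{lemma}\label{LemProd}
The class $\cU$ contains $\id_{\unit}$ and is closed under tensor products.
\end{lemma}
\begin{proof}
The unit is strongly faithful, and $\ev_X\otimes\ev_Y$ equals $\ev_{XY}$ up to an isomorphism of the source. So it suffices to show that $w=u\otimes v$ is a cover when $u:U\to\unit$ and $v:V\to\unit$ are. Each $w_E=v_E\circ u_{VE}$ is an epimorphism. Suppose that $\xi\circ\delta_w=0$. By \eqref{htp}, we have $\xi\circ y=0$ whenever $w\circ y=0$. Taking $y=\delta_uV$ gives $\xi=\xi'\circ u_V$ for some $\xi'$. Taking $y=U\delta_v$ then gives $\xi'\circ\delta_v\circ u_{VV}=0$. So $\xi'$ factors through $v$, and $\xi$ factors through $w$.
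\end{proof}

\begin{lemma}\label{LemLift}
Let $\phi:Y\to Z$ and $n:\unit\to Z$ be morphisms in $\bD$. Suppose that $\xi\circ\phi=0$ implies $\xi\circ n=0$, for every morphism $\xi$ from $Z$ to a sheaf. Then $n\circ u$ factors through $\phi$ for some $u\in\cU$.
\end{lemma}
\begin{proof}
For a presheaf $P$, let $\tau P(C)$ be the set of $x\in P(C)$ with $x\circ u_C=0$ for some $u\in\cU$. By \eqref{nat} and Lemma~\ref{LemProd}, $\tau P$ is a subpresheaf and $\tau(P/\tau P)=0$. Let $P$ be the cokernel of $\phi$ in $\PSh\bD$, and let $F$ be an injective hull of $P/\tau P$ in $\PSh\bD$. Then $\tau F=0$, since $\tau F$ meets $P/\tau P$ trivially.

By \eqref{nat} and \eqref{htp}, the homology presheaves $H$ of the complex $\gamma_uC$, at $C$ and at $UC$, satisfy $\tau H=H$. Hence $\Hom(H,F)=0$. As $\Hom(-,F)$ is exact, this says that $F$ is a sheaf. Applying the hypothesis to $Z\to P\to F$ shows that the class of $n$ lies in $\tau P(\unit)$, which is the claim.
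\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSheaf}]
For $f:A\to B$, put $\phi:=f\otimes f^\vee:AB^\vee\to BA^\vee$ and $n:=fA^\vee\circ\co_A$. For any $w:P\to Q$ in $\Sh\bD$, the assignment $g\mapsto\tilde g:=gB^\vee\circ P\co_B$ is a bijection $\Hom(PB,QA)\to\Hom(P,QAB^\vee)$, and by adjunction and \eqref{transp},
$$Qf\circ g\circ Pf=w\otimes f\qquad\Longleftrightarrow\qquad Q\phi\circ\tilde g=w\otimes n.$$
For $w=\id_M$ this shows that $Mn$ factors through $M\phi$. If $\xi\circ\phi=0$ in $\Sh\bD$, we thus get $M(\xi\circ n)=0$, so $\xi\circ n=0$ by faithfulness. By Lemma~\ref{LemLift}, $u\otimes n=n\circ u$ factors through $\phi$ for some $u\in\cU$. The equivalence above, now for $w=u$, shows that $u$ splits $f$. We conclude by Lemma~\ref{LemAdj}.
\end{proof}

\subsection{Splitting by ind-objects}
Finally we recover the implication from (2) to (1) in \cite[Theorem~A]{CEOP}.

\begin{corollary}\label{CorCEOP}
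Suppose that every non-zero morphism $U\to\unit$ in $\bD$ is a cover, and that for every $f$ in $\bD$ there is a non-zero $M\in\Ind\bD$ with $M\otimes f$ split. Then $\bD$ has an abelian envelope in which every object is a quotient of an object of $\bD$.
\end{corollary}
\begin{proof}
Take $f:A\to B$ and $g_0:MB\to MA$ with $Mf\circ g_0\circ Mf=Mf$. Write $M$ as the colimit of a filtered system in $\bD$, and choose a term $P$ for which $P\to M$ is non-zero. As $PB$ and $PA$ are compact in $\Ind\bD$, there is a transition morphism $w:P\to Q$ such that $g_0$ induces some $g:PB\to QA$ with $Qf\circ g\circ Pf=w\otimes f$. Since $w\neq0$, Lemma~\ref{LemAdj} gives a non-zero morphism $Q^\vee P\to\unit$ which splits $f$. So Theorem~\ref{Thm} applies, with $\cU$ the class of all non-zero morphisms to $\unit$.
\end{proof}

\end{document}
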